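\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\dI}{d_{\Sigma}}
\newcommand{\dO}{d_{\Gamma}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Computing the Lipschitz Constant of a Finite-state Transducer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A transducer is $K$-robust if the distance between two outputs never exceeds $K$ times the distance between the inputs. Henzinger, Otop and Samanta showed that $K$-robustness is decidable for synchronized transducers and undecidable in general, already for generalized Manhattan distances. We show that the undecidability is confined to one value of $K$. For every transducer, over finite or infinite words, the optimal Lipschitz constant with respect to these distances is computable to any precision. Hence $K$-robustness can be decided whenever $K$ differs from that constant. Deciding it up to a factor $1+\eta$ takes space polynomial in the instance and in $1/\eta$. We also show that the existence of a Lipschitz constant is \textsc{NL}-complete, improving a \textsc{co-NP} bound for functional transducers over finite words. For Hamming distances on finite output words, exact $K$-robustness of arbitrary transducers is \textsc{PSpace}-complete.
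\end{abstract}

\section{Introduction}\label{sec:intro}

A system that processes sensor readings, text or biological sequences must expect errors in its input. Its designer would like to know how much the system can amplify them. The worst-case amplification is the \emph{Lipschitz constant} of the system, and the system is \emph{$K$-robust} if this constant is at most $K$.

Henzinger, Otop and Samanta~\cite{HOS} studied this notion for finite-state transducers. Their main theorem decides $K$-robustness of \emph{synchronized} transducers, the functional transducers whose input and output can be checked in lockstep by a finite automaton. This excludes even the transducer that erases one letter of its alphabet and copies the others. Without the restriction, they proved $K$-robustness undecidable, for deterministic transducers and generalized Manhattan distances. Other work computes the largest distance between the outputs of two transducers~\cite{AMS,DHJV,MS}, or decides robustness when the input perturbation is bounded in advance~\cite{SDC}.

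Bounded perturbations can be misleading. Consider a transducer that accepts the words in $\mathtt{c}^*(\mathtt{a}^*\mathtt{d}\,\mathtt{b}^*\mathtt{d})^*$ and their \emph{primed copies}, in which every $\mathtt{c}$ and $\mathtt{d}$ is replaced by $\mathtt{c}'$ and $\mathtt{d}'$. It copies $\mathtt{a}$ and $\mathtt{b}$, turns $\mathtt{c}$ into $\mathtt{a}$, and erases all other letters. Suppose that priming an input letter costs $1$, that other changes cost $\infty$, and that outputs are compared by counting the positions where they differ. Inputs at distance $B$ have outputs at distance at most $B^2$, so every bound on the perturbation gives a finite constant. However, $\mathtt{c}^N(\mathtt{a}^N\mathtt{d}\,\mathtt{b}^N\mathtt{d})^N$ and its primed copy are at distance $3N$, and their outputs are at distance $2N^2$. The transducer is not $K$-robust for any $K$.

In this paper we remove all restrictions on the transducer and on the size of the perturbation. The input distance may be given by any two-tape automaton with nonnegative weights. The output distance may be any generalized Manhattan distance. This setting contains the undecidable instances of~\cite{HOS}. Our main result, Theorem~\ref{thm:main}, is that the Lipschitz constant can nevertheless be computed to any precision, and that $K$-robustness up to a factor $1+\eta$ is decidable in polynomial space. In particular, $K$-robustness can be decided for every $K$ other than the constant itself. By the undecidability result, this exception cannot be removed.

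When two runs write at different speeds, the letters that await comparison form an unbounded queue. We show that the Lipschitz constant is almost attained by runs in which only polynomially many turns of this queue need to be examined. To this end we cut a long run into pieces by Baker's shifting technique~\cite{Baker}. Each piece must then be made into a run of its own, which requires paying to rebuild the queue. The main work is to show that these payments are small in total.

Along the way we characterize the transducers with a finite Lipschitz constant, and show that recognizing them is \textsc{NL}-complete. We also decide $K$-robustness exactly for Hamming output distances, and approximate the constant for the Levenshtein output distance. Our results concern distances defined by sums. The theorem of~\cite{HOS} also allows discounted sums and limit averages, which we do not treat. It further allows output distances given by arbitrary functional weighted automata, and we show that these admit no approximation once the transducer is unrestricted.

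Sections~\ref{sec:prelim} and~\ref{sec:problem} contain the definitions. Section~\ref{sec:robust} treats the existence of a Lipschitz constant and Section~\ref{sec:main} its value. Section~\ref{sec:other} considers other output distances. We discuss related work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}. The routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $s[i]$ for the $i$th letter of a word $s$, $|s|$ for its length, and $\epsilon$ for the empty word. A \emph{cycle} in a graph is a closed path, not necessarily simple. A \emph{component} is a strongly connected component. The edges of a path are always counted with multiplicity.

\medskip\noindent\textbf{Finite-state Transducers.}
A transducer $\T=(\Sigma,\Gamma,Q,Q_0,E,F)$ is a finite automaton with a finite set of transitions $E\subseteq Q\times\Sigma\times\Gamma^*\times Q$. Over finite words, $\sem{\T}\subseteq\Sigma^*\times\Gamma^*$ consists of the input--output pairs of the runs from $Q_0$ to $F$. Over infinite words, $\sem{\T}\subseteq\Sigma^\omega\times\Gamma^\omega$ consists of the pairs of the runs from $Q_0$ that visit $F$ infinitely often and have infinite output. We do not assume that $\sem{\T}$ is a function.

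\medskip\noindent\textbf{Similarity Functions.}
Let $\A$ be a finite automaton, with final-state or B\"uchi acceptance, whose transitions carry a pair from $(\Sigma\cup\{\epsilon\})^2$ and a weight from $\Nat$. It assigns to words $s,t$ the least total weight of an accepting run that reads $s$ and $t$, or $\infty$ if there is none. We call such a function \emph{rational}. Weighted edit distances are rational. So are the functions computed by nondeterministic \textsc{Sum}-automata, in the sense of~\cite{HOS}, with weights in $\Nat$.

Let $\delta$ be a metric on $\Gamma\cup\{\#\}$ with values in $\Nat\cup\{\infty\}$, called \emph{penalties}. The \emph{generalized Manhattan distance} of $s$ and $t$ is $\sum_{i\ge1}\delta(s[i],t[i])$, where finite words are padded with $\#^\omega$. Such distances are rational. If $\delta(a,\#)=\infty$ for all $a\in\Gamma$, we speak of a \emph{Hamming distance}.

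Fractional weights and penalties can be made integral by rescaling $K$. In complexity statements, weights and finite penalties are written in unary and $K$ in binary. The unary encoding is no restriction when the similarity functions are fixed.

\medskip\noindent\textbf{Known Results.}
We use the following facts.

\begin{lemma}\label{lem:known}
(1)~\cite{Pap} Let $A$ be a $d\times q$ integer matrix and $b$ an integer vector, with entries of absolute value at most $a$. If $Az=b$ has a solution in $\Nat^q$, it has one with entries at most $q(da)^{2d+1}$.

(2)~\cite{AMS} Given a rational relation $R$ on finite words, one can compute the supremum, in $\Nat\cup\{\infty\}$, of the Levenshtein distances of the pairs in $R$.
\end{lemma}

The next lemma is the usual hill-cutting argument for one-counter automata~\cite{VP}. Its proof is recalled in the appendix.

\begin{lemma}\label{lem:short}
Consider a graph with at most $n$ vertices and edge weights in $\{-1,0,1\}$. If there is a path of weight $D$ from $p$ to $q$, there is one with at most $n(|D|+2n^2+1)$ edges.
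\end{lemma}

\section{Problem Definition}\label{sec:problem}

\begin{definition}[Robustness~\cite{HOS}]
Let $K>0$. A transducer $\T$ is \emph{$K$-robust} w.r.t.\ $\dI,\dO$ if for all $(s,s'),(t,t')\in\sem{\T}$,
\[
\dI(s,t)<\infty\ \Rightarrow\ \dO(s',t')\le K\,\dI(s,t).
\]
It is \emph{robust} if it is $K$-robust for some $K$. Its \emph{Lipschitz constant} $\Lip(\T)\in[0,\infty]$ is the infimum of these $K$.
\end{definition}

Thus $\T$ is $K$-robust iff $K\ge\Lip(\T)$. For transducers that are not functional, this is the Sup-sup version of robustness in~\cite{HOS}. Unless stated otherwise, $\T$ is an arbitrary transducer over finite or infinite words, $\dI$ is rational, and $\dO$ is a generalized Manhattan distance.

We restate the problem in terms of finite paths in a single automaton.

\begin{definition}[Pair Automaton]
A \emph{pair automaton} is a trim finite automaton in which each edge does exactly one of three things: it \emph{pays}, it writes a letter on tape~1, or it writes a letter on tape~2. For a path $\rho$, let $x(\rho)$ and $y(\rho)$ be the words written on the two tapes. The \emph{cost} $c(\rho)$ is the number of paying edges. The \emph{lag} and the \emph{gain} of $\rho$ are
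\[
\Delta(\rho)=|x(\rho)|-|y(\rho)|,\qquad
g(\rho)=\sum_{i\le\min(|x(\rho)|,|y(\rho)|)}\delta\bigl(x(\rho)[i],y(\rho)[i]\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:pair}
One can construct, in logarithmic space with an \textsc{NL} oracle, a pair automaton $\G$ with the following property. For every $K>0$, the transducer $\T$ is $K$-robust iff $g(\rho)\le Kc(\rho)$ for all accepting paths $\rho$ of $\G$.
\end{lemma}

The automaton $\G$ is the product of two copies of $\T$ with the automaton for $\dI$; see the appendix. We fix $\G$, and a number $n\ge2$ that bounds both its number of states and the finite penalties. A path is \emph{initial} if it starts in an initial state. As $\G$ is trim, fewer than $n$ edges extend any initial path to an accepting one. The \emph{mirror image} of $\G$ is obtained by exchanging the tapes, which preserves costs and gains.

In an initial path, the $i$th edge that writes on tape~1 and the $i$th edge that writes on tape~2 have \emph{position} $i$ and are \emph{partners}. They form a \emph{mismatch} if their letters differ. A writing edge is \emph{pending} at time $\tau$ if the first $\tau$ edges contain it but do not contain a partner for it. All pending edges write on the same tape, and their number is the absolute value of the current lag. Whether two edges of a factor $\pi$ are partners depends only on $\pi$ and on the lag with which $\pi$ is entered.

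\section{Robust Transducers}\label{sec:robust}

In this section we decide whether $\Lip(\T)$ is finite.

\begin{theorem}\label{thm:robust}
Robustness is \textsc{NL}-complete. If $\T$ is robust, then $\Lip(\T)\le14n^4$.
\end{theorem}

A path is \emph{free} if its cost is $0$. An edge is \emph{idle} if it lies on a free cycle of lag $0$. A state is \emph{tame} if it lies on no free cycle of positive lag, and a path is tame if all its states are.

Each idle edge can be undone by the rest of its cycle. Hence:
\begin{itemize}
\item[(R)] If $\pi$ is a path of idle edges from $p$ to $q$, there is a free path from $q$ to $p$ with lag $-\Delta(\pi)$. In particular, a cycle of idle edges through a tame state has lag $0$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $\pi$ be a path of cost at most $c$, where $c\ge1$.
\begin{enumerate}
\item At most $2nc$ edges of $\pi$ lie on no free cycle.
\item If $\pi$ is tame, then $\Delta(\pi)\le2nc$.
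\item If $\pi$ is tame and $\Delta(\pi)\ge0$, at most $3n^2c$ edges of $\pi$ are not idle.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\pi$ into a simple path and simple cycles. The simple path and the cycles of positive cost have at most $n(c+1)\le2nc$ edges in total. This gives~(1). If $\pi$ is tame, the remaining cycles have lag at most $0$, which gives~(2). If also $\Delta(\pi)\ge0$, at most $2nc$ of them have negative lag, and the others consist of idle edges. So at most $2nc+2n^2c\le3n^2c$ edges are not idle.
\qed
\end{proof}

Consider an initial path $\alpha e\beta f$ in which the edge $e$ writes on tape~1 and forms a mismatch with the edge $f$. We call it a \emph{flaw} if one of the following holds.
\begin{itemize}
\item[(F0)] The mismatch has infinite penalty, or $\alpha e\beta f$ is a prefix of a free accepting path.
\item[(F1)] The path $\alpha$ is not tame, and each of $e,f$ lies on a free cycle.
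\item[(F2)] Some state of $\alpha$ lies on a cycle of positive lag, and $e,f$ are idle edges of the same component.
\item[(F3)] All edges of $e\beta f$ are idle.
\end{itemize}
Type (F2) is responsible for the quadratic growth in the example of Section~\ref{sec:intro}.

\begin{lemma}\label{lem:flaws}
If $\G$ or its mirror image has a flaw, then $\T$ is not robust. Otherwise every accepting path of cost $c$ has at most $14n^3c$ mismatches, each of penalty at most $n$.
\end{lemma}

\begin{proof}
\emph{Flaws prevent robustness.} This is clear for (F0). For the other types it suffices to find initial paths whose number of mismatches is not bounded linearly in their cost.

For (F3), property (R) extends $e\beta f$ to a free cycle $\gamma$ of lag $0$. Each copy of $\gamma$ in $\alpha\gamma^t$ is entered with lag $\Delta(\alpha)$, and so contains a mismatch. The cost does not depend on $t$.

For (F1) and (F2), take free cycles $\gamma_1$ and $\gamma_2$ that begin with $e$ and $f$, respectively. In case (F2), take them of lag $0$. Passing to powers, we may assume $|x(\gamma_1)|=|y(\gamma_2)|=a\ge1$. Put
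\[
b=|y(\gamma_1)|,\qquad \sigma_t=\gamma_1^t\,e\,\beta\,\gamma_2^t\,f .
\]
Since $e$ and $f$ are partners, $\Delta(\alpha)=|y(\beta)|$. Suppose that $\sigma_t$ is entered with lag $\Delta(\alpha)+tb$. Then, for each $j\le t$, the first edges of the $j$th copies of $\gamma_1$ and $\gamma_2$ are partners. So $\sigma_t$ contains at least $t$ mismatches, at cost $c(\beta)$.

In case (F1), a state of $\alpha$ lies on a free cycle of lag $r>0$. For $t$ a multiple of $r$, insert $tb/r$ copies of this cycle into $\alpha$ and append $\sigma_t$. This gives $t$ mismatches at constant cost.

In case (F2) we have $b=a$. Choose $\beta'$ such that $\zeta=e\beta f\beta'$ is a cycle, and let $z=\Delta(\zeta)$. The cycle $\omega_t=\sigma_t\beta'\zeta^{a-1}$ has lag $az$ and cost $a\,c(\zeta)$. If it is entered with lag $\Delta(\alpha)+ta$, it contains at least $t$ mismatches and is left with lag $\Delta(\alpha)+(t+z)a$. Some state of $\alpha$ lies on a cycle of lag $r>0$. Given $N$, insert $aN(|z|+1)$ copies of that cycle into $\alpha$, and append
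\[
\omega_{t_0}\,\omega_{t_0+z}\cdots\omega_{t_0+(N-1)z},\qquad\text{where } t_0=rN(|z|+1).
\]
All the indices are at least $N$. The resulting path has at least $N^2$ mismatches and cost $O(N)$.

\smallskip
\emph{Without flaws there are few mismatches.} Let $\rho$ be accepting, of cost $c$. As (F0) fails, all its penalties are finite, and it has no mismatch if $c=0$. Let $c\ge1$. We count the mismatches whose earlier edge writes on tape~1. Each of them determines a prefix $\alpha e\beta f$ of $\rho$.

If $\alpha$ is not tame, then $e$ or $f$ lies on no free cycle, because (F1) fails. By Lemma~\ref{lem:count}, there are at most $2nc$ such mismatches.

If $\alpha$ is tame, it is a prefix of the longest tame prefix $\rho'$ of $\rho$ that has nonnegative lag. We apply Lemma~\ref{lem:count} to $\rho'$ and its prefixes, and assign each mismatch to the first case that applies.
\begin{enumerate}
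\item The edge $f$ is not in $\rho'$. Then $e$ is pending at the end of $\rho'$, or is the first edge after $\rho'$. This accounts for at most $2nc+1$ mismatches.
\item One of $e,f$ is not idle. This accounts for at most $3n^2c$ mismatches.
\item An edge of $\beta$ changes component. There are fewer than $n$ such edges in $\rho'$, and at most $2nc$ tape-1 edges are pending at each. This accounts for at most $2n^2c$ mismatches.
\item Otherwise, since (F2) fails, no state of $\alpha$ lies on a cycle of positive lag. The same holds for the states of $e\beta f$, which are in the component of the last state of $\alpha$. Thus all prefixes of $\alpha e\beta f$ have lag less than $n$. Since (F3) fails, $\beta$ contains an edge that is not idle, and $e$ is one of fewer than $n$ edges pending there. This accounts for at most $3n^3c$ mismatches.
\end{enumerate}
As $n\ge2$, the total is at most $7n^3c$. The mirror image gives the same bound for the remaining mismatches.
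\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:robust}]
The bound follows from Lemma~\ref{lem:flaws}. For the algorithm we use that \textsc{NL} is closed under complement~\cite{Imm,Sze}, so that a fixed number of nested \textsc{NL} subroutines stays within \textsc{NL}.

Idleness is in \textsc{NL} by Lemma~\ref{lem:short}. A state lies on a cycle of positive lag iff its component contains a simple one. This is in \textsc{NL}, and so is tameness, by the same test after deleting the paying edges. To find a flaw, guess its type and the edges $e,f$. Then search for $\alpha$ and $\beta$ that satisfy the conditions of that type and the equation $\Delta(\alpha)-|y(\beta)|=0$. This is a search for a path of weight $0$ in a graph made of constantly many copies of $\G$, with weights in $\{-1,0,1\}$. By Lemma~\ref{lem:short} it is in \textsc{NL}.

For hardness, view an instance of graph reachability as a transducer that starts at the source, reads a fresh letter along each edge and writes nothing. Attach the example of Section~\ref{sec:intro} at the target. The result is robust iff the target is unreachable.
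\qed
\end{proof}

\section{$K$-Robust Transducers}\label{sec:main}

We now turn to the value of the Lipschitz constant.

\begin{theorem}\label{thm:main}
Let $\T$ be any transducer over finite or infinite words, let $\dI$ be rational, and let $\dO$ be a generalized Manhattan distance. All three are part of the input.
\begin{enumerate}
\item Given rationals $K>0$ and $0<\eta\le1$, one can output a true statement among ``$\T$ is not $K$-robust'' and ``$\T$ is $(1+\eta)K$-robust'', in space polynomial in the size of the input and in $1/\eta$.
\item There is an algorithm that decides $K$-robustness whenever $K\ne\Lip(\T)$.
\item If $\Lip(\T)$ is finite, it can be computed to any given precision.
\end{enumerate}
\end{theorem}

The algorithm counts only the part of the gain that is collected in a bounded number of turns of the queue of pending edges.

\begin{definition}[Scheme]
A \emph{scheme of depth} $m\ge0$ on an accepting path $\rho$ consists of a factorization $\rho=\rho_0\rho_1\cdots\rho_m$ and nonempty intervals of positions $I_1,\dots,I_m$. For each $j$, the letters at the positions in $I_j$ must be written on one tape by $\rho_{j-1}$ and on the other tape by $\rho_j$. The \emph{score} of the scheme is $\sum_j\sum_{i\in I_j}\delta(x(\rho)[i],y(\rho)[i])$.
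\end{definition}

The intervals are necessarily disjoint, so the score is at most $g(\rho)$. Neither the length nor the lag of $\rho$ is bounded. Theorem~\ref{thm:main} rests on two propositions.

\begin{proposition}\label{prop:search}
Let $\T$ be robust. Given $k$ in unary and $K$, one can decide in polynomial space whether some accepting path $\rho$ has a scheme of depth less than $k$ and score greater than $Kc(\rho)$.
\end{proposition}

\begin{proposition}\label{prop:depth}
Let $\T$ be robust but not $(1+\eta)K$-robust, where $0<\eta\le1$, and let $k=\lceil3000\,n^6/\eta\rceil$. Then some accepting path $\rho$ has a scheme of depth less than $k$ and score greater than $Kc(\rho)$.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:main}]
(1) Test robustness by Theorem~\ref{thm:robust}. If $\T$ is robust, apply Proposition~\ref{prop:search} with the $k$ of Proposition~\ref{prop:depth}. If $\T$ is not robust, or a scheme is found, then $\T$ is not $K$-robust. Otherwise it is $(1+\eta)K$-robust.

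(2) For $\eta=1,\frac12,\frac13,\dots$, run (1) with the thresholds $K$ and $K/(1+\eta)$. A negative answer for the first, or a positive answer for the second, settles the question. If $K\ne\Lip(\T)$, one of these answers is forced once $\eta$ is small.

(3) Given a precision $\xi$, run (1) with $K=j\xi$ and $\eta=1/j$ for $j=1,2,\dots$. The first positive answer shows that $(j-1)\xi\le\Lip(\T)\le(j+1)\xi$.
\qed
\end{proof}

Proposition~\ref{prop:search} is proved in the appendix, by running the factors of a scheme side by side. The rest of this section proves Proposition~\ref{prop:depth}. We assume that $\T$ is robust, so that there are no flaws.

\subsection{Paths with Large Lag}

We first bound the cost of rebuilding a given lag.

\begin{lemma}\label{lem:restart}
Let $\alpha$ be an initial path of lag $D>0$. There is an initial path with the same last state and the same lag whose cost is at most $7n^3+nD$. If $\alpha$ is not tame, there is one of cost at most $7n^3$.
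\end{lemma}

\begin{proof}
Lemma~\ref{lem:short} gives the first claim, and also the second if $D<4n^2$. So let $D\ge4n^2$ and $\alpha=\alpha_1\alpha_2$, where $\alpha_1$ ends in a state $p$ that is not tame.

There are free paths, each with fewer than $n$ edges, from $p$ to a simple free cycle of positive lag and back. Go around that cycle the least number of times that makes the total lag positive. This gives a free cycle $\gamma$ at $p$ with lag $r\in[1,2n]$.

Replace each $\alpha_i$ by a shortest path with the same endpoints and the same lag modulo $r$. Each has fewer than $nr\le2n^2$ edges. Their concatenation has cost and lag less than $4n^2$, and its lag is congruent to $D$ modulo $r$. Inserting copies of $\gamma$ raises the lag to $D$ at no cost.
\qed
\end{proof}

The term $nD$ is the obstacle. A path may pay once for a large lag and then turn its queue over many times at little cost. Rebuilding that lag for each piece of the path would be too expensive. We show that a shortest counterexample does not behave in this way. The first step is that, at large lag, all idle edges of a component write the same periodic word.

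\begin{lemma}\label{lem:periodic}
Let $\alpha$ be an initial path to $p$ with $\Delta(\alpha)\ge2n^2$. Let $\gamma$ be a free cycle at $p$ that writes $P$ letters on each tape, where $1\le P\le n$. Let $U$ be the $P$-periodic sequence, indexed by $\mathbb{Z}$, with $U(|x(\alpha)|+j)=x(\gamma)[j]$ for $1\le j\le P$. Let $\pi f$ be a path from $p$ inside the component of $p$. If $f$ is idle and has position $i$ in $\alpha\pi f$, then $f$ writes $U(i)$.
\end{lemma}

\begin{proof}
Since $\Delta(\alpha)\ge n$, the path $\alpha$ contains a cycle of positive lag. There is no flaw of type (F2). Hence, in any extension of $\alpha$, an idle tape-1 edge that comes after $\alpha$ agrees with its partner, provided the partner is a later idle edge of the same component.

Replace $\pi$ by a shortest path that has the same endpoints and writes the same number of letters modulo $P$ on the tape of $f$. This does not change $U(i)$, and now $|\pi|<n^2$. Put $X=|x(\alpha)|$.

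Suppose that $f$ writes on tape~2. Then $i\le|y(\alpha)|+n^2\le X$. In $\alpha\gamma^t\pi f$ the edge $f$ has position $i+tP$, which lies in $(X,X+tP]$ for large $t$. So its partner is an edge of $\gamma^t$, which is idle and writes $U(i+tP)=U(i)$. Therefore $f$ writes $U(i)$.

Suppose that $f$ writes on tape~1, so that $i>X$. Return from $f$ to $p$ by a path $\beta$ with fewer than $n$ edges. Then $|y(\alpha\pi f\beta)|\le X$. For large $t$, the partner of $f$ in $\alpha\pi f\beta\gamma^t$ is therefore an edge of $\gamma^t$. By the first case it writes $U(i)$, and hence so does $f$.
\qed
\end{proof}

The second step uses the triangle inequality. Two deviations from $U$ yield at least as much gain when each is compared with $U$ as when they are compared with each other. We can therefore gather the deviations from many turns of the queue into a single turn.

\begin{lemma}\label{lem:shorten}
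Let $\pi$ be a tame factor of an accepting path $\rho$ that lies within one component. Suppose that $\pi$ is entered with lag $D$ and has $10D$ edges, of which $s$ are not idle. If $D\ge4n^2(s+1)$, there is a shorter accepting path with the same cost as $\rho$ and at least the same gain.
\end{lemma}

\begin{proof}
Write $\rho=\alpha\mu\beta$, where $\mu$ runs from the first to the last idle edge of $\pi$. Then $|\mu|\ge10D-s$. The first and the last state of $\mu$ lie on simple cycles $\gamma$ and $\gamma'$ of idle edges. Both cycles have lag $0$ by (R). Let $P=|x(\gamma)|$, so that $1\le P\le n$.

\smallskip
\emph{The new path.} The path $\mu$ has at most $s+1$ maximal factors of idle edges. From each of them, delete nonempty cycles that write a multiple of $P$ letters on tape~1, for as long as possible. The deleted cycles are free, and have lag $0$ by (R). Fewer than $nP\le n^2$ edges remain of each factor. Call the resulting path $\nu$.

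The path $\nu$ and the part of $\pi$ before $\mu$ together have at most $s+(s+1)(n^2-1)<D/4$ edges. So in $\alpha\nu$, from the end of $\alpha$ onwards, the lag stays between $3D/4$ and $5D/4$.

Let $\varphi$ be a power of $\gamma$ and $\varphi'$ a power of $\gamma'$, chosen so that the number of letters each writes per tape is a multiple of $P$ in $[2D,2D+n^2)$. Put
\[
\hat\rho=\alpha\,\varphi\,\nu\,\varphi'\,\beta .
\]
The factor $\varphi\nu\varphi'$ has the same endpoints, cost and lag as $\mu$. Its length is less than $8D+4n^2+D/4\le37D/4<|\mu|$. It remains to compare the gains.

\smallskip
\emph{The old gain.} Call an edge \emph{kept} if it belongs to $\alpha$ or $\beta$, or is a non-idle edge of $\mu$. Each kept edge also occurs in $\hat\rho$. If it writes a letter, its positions in the two paths are congruent modulo $P$.

Apply Lemma~\ref{lem:periodic} to $\alpha$ and $\gamma$. For an edge $e$ that writes $a$ at position $i$, put $w(e)=\delta(a,U(i))$. A kept edge has the same value of $w$ in both paths. Every other edge of either path has $w=0$.

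Partners that both lie in $\alpha$, or both in $\beta$, are the same in $\rho$ and $\hat\rho$. Call all other pairs of partners \emph{mixed}. Let $Z$ be the set of kept edges that belong to a mixed pair of $\rho$. By the triangle inequality, the penalty of a pair $e,f$ is at most $w(e)+w(f)$. So the mixed pairs contribute at most $\sum_{e\in Z}w(e)$ to $g(\rho)$.

\smallskip
\emph{The new gain.} We check that, in $\hat\rho$, every $e\in Z$ has a partner in $\varphi$ or $\varphi'$.
\begin{itemize}
\item Let $e$ be in $\alpha$. It is one of fewer than $2D$ edges pending at the end of $\alpha$. Its new partner is in $\varphi$.
\item Let $e$ be a tape-2 edge of $\nu$. The edges pending at the start of $\nu$ are tape-1 edges of $\varphi$, and there are more than $|\nu|$ of them. The partner of $e$ is one of these.
\item Let $e$ be a tape-1 edge of $\nu$. For the same reason, $e$ is still pending at the end of $\nu$, where the lag is less than $2D$. Its partner is in $\varphi'$.
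\item Let $e$ be in $\beta$. It is one of the first $\Delta(\alpha\mu)<2D$ tape-2 edges of $\beta$. Its new partner is pending at the end of $\varphi'$, and so lies in $\varphi'$.
\end{itemize}
Thus the edges $e\in Z$ lie in distinct mixed pairs of $\hat\rho$, with penalties $w(e)$. Hence $g(\hat\rho)\ge g(\rho)$.
\qed
\end{proof}

\subsection{Schemes of Bounded Depth}

\begin{proof}[of Proposition~\ref{prop:depth}]
Let $\rho$ be a shortest accepting path with $g(\rho)>(1+\eta)Kc(\rho)$. Write $g=g(\rho)$ and $c=c(\rho)$. Since $\T$ is robust, $c\ge1$ and $g$ is finite.

\smallskip
\emph{Step 1: layers.} Number the edges of $\rho$. For a position $i$ that is written on both tapes, let $o_i<z_i$ be the numbers of its two edges. Both $o_i$ and $z_i$ increase strictly with $i$.

Put $\tau_0=0$. Given $\tau_{j-1}$, let $i_j$ be the least position of a mismatch with $o_{i_j}>\tau_{j-1}$, and put $\tau_j=z_{i_j}-1$. Let $I_j$ be the interval of all positions $i\ge i_j$, written on both tapes, with $o_i\le\tau_j$. The process stops after $r$ steps, where $r\le14n^3c$ by Lemma~\ref{lem:flaws}. Put $\tau_{r+1}=|\rho|$. We call the times $\tau_1<\dots<\tau_r$ \emph{cuts}.

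Every mismatch lies in exactly one $I_j$. If $j<r$, the positions in $I_j$ are smaller than $i_{j+1}$. By monotonicity,
\begin{equation}\label{eq:layer}
\tau_{j-1}<o_i\le\tau_j<z_i\le\tau_{j+1}\qquad\text{for all } i\in I_j .
\end{equation}
The earlier edges of these positions are all pending at $\tau_j$, and so write on the same tape. Thus the cuts and the intervals form a scheme of depth $r$ and score $g$. Let $g_j$ be the contribution of $I_j$, and let $D_j\ne0$ be the lag at $\tau_j$. If $j<r$, every edge pending at $\tau_j$ has position less than $i_{j+1}$, so it has met its partner by time $\tau_{j+1}$. Hence
\begin{equation}\label{eq:gap}
|D_j|\le\tau_{j+1}-\tau_j\qquad\text{for } j<r .
\end{equation}

\smallskip
\emph{Step 2: the cost of restarting.} Let $J_j$ be the least cost of an initial path that ends with the state and the lag that $\rho$ has at time $\tau_j$. We claim that
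\begin{equation}\label{eq:restart}
\sum_{j=1}^r(J_j+n)\le2800\,n^6c .
\end{equation}

Call $\tau_j$ \emph{heavy} if $D_j>0$ and the prefix of length $\tau_j$ is tame. We bound the sum of the lags at the heavy cuts, assuming there are any. Let $\rho'$ be the prefix that ends at the last heavy cut. By Lemma~\ref{lem:count}, it has at most $3n^2c$ non-idle edges, and its prefixes have lag at most $2nc$.

Cover the heavy cuts greedily by disjoint \emph{windows}. If the first uncovered heavy cut is $\tau$ and has lag $D$, open the window $[\tau,\tau+10D)$, and call $D$ its \emph{size}. The last heavy cut in this window has lag at most $11D$. By~\eqref{eq:gap}, the lags at its other heavy cuts sum to at most $10D$. So the window contributes at most $21D$.

Call the window \emph{regular} if $\tau+10D\le|\rho'|$ and the $10D$ edges after time $\tau$ lie in one component. Only the last window can extend beyond $\rho'$, and $\rho'$ changes component fewer than $n$ times. So at most $n$ windows are not regular, and each has size at most $2nc$. A regular window with $s$ non-idle edges has size less than $4n^2(s+1)$, by Lemma~\ref{lem:shorten} and the minimality of $\rho$. There are at most $r$ windows, so their sizes sum to at most
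\[
2n^2c+4n^2(3n^2c+14n^3c)\le63\,n^5c .
\]
The lags at the heavy cuts therefore sum to at most $21\cdot63\,n^5c$. The same bound holds in the mirror image, which covers the cuts of negative lag. Lemma~\ref{lem:restart} now gives
\[
\sum_j(J_j+n)\le(7n^3+n)\,r+2n\cdot21\cdot63\,n^5c\le(112+2646)\,n^6c,
\]
and \eqref{eq:restart} follows.

\smallskip
\emph{Step 3: shifting.} Fix $h\in\{1,\dots,k\}$, and split $\rho$ at the cuts $\tau_j$ with $j\equiv h\pmod k$. Complete each piece to an accepting path as follows. If it starts at a cut $\tau_j$, prepend an initial path of cost $J_j$ and lag $D_j$. If it ends at a cut, append fewer than $n$ edges.

Each piece is entered with its original lag, so partners inside it remain partners. By~\eqref{eq:layer}, the cuts strictly inside the piece, with their intervals suitably shifted, form a scheme on the completed path. This scheme has depth less than $k$, and its score is the sum of the corresponding $g_j$. Summing over the pieces, we get
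\[
\sum(\text{score}-K\cdot\text{cost})\ \ge\ g-Kc-\sum_{j\equiv h}\bigl(g_j+K(J_j+n)\bigr).
\]
By~\eqref{eq:restart}, the average of the right-hand side over $h$ is at least
\[
\Bigl(1-\frac1k\Bigr)g-Kc\Bigl(1+\frac{2800\,n^6}{k}\Bigr)
\ >\ Kc\Bigl(\eta-\frac{2+2800\,n^6}{k}\Bigr)\ \ge\ 0 .
\]
So for some $h$, some completed piece has a score greater than $K$ times its cost.
\qed
\end{proof}

\section{Other Output Distances}\label{sec:other}

\noindent\textbf{Hamming Distances.}
When outputs of different lengths are infinitely far apart, no value of $K$ has to be excepted.

\begin{theorem}\label{thm:hamming}
For arbitrary transducers over finite words, rational $\dI$ and Hamming $\dO$, $K$-robustness is \textsc{PSpace}-complete. Moreover, the task in Theorem~\ref{thm:main}(1) cannot be solved in time polynomial in the input and $1/\eta$ unless $\textsc{P}=\textsc{NP}$.
\end{theorem}

\begin{proof}
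First test robustness. If $\T$ is robust, inputs at finite distance have outputs of equal length. By the construction of $\G$, all accepting paths then have lag $0$. So fewer than $n$ edges are ever pending. Store their letters in the state. Give each paying edge weight $K$, and each edge that completes a pair the negative of its penalty. The resulting automaton has exponential size, and $\T$ is $K$-robust iff it has no accepting path of negative weight. Such a path exists iff there is a simple one, or there is a negative simple cycle on an accepting path. Both can be guessed in polynomial space.

For the lower bounds we adapt the reduction from Post's problem in~\cite{HOS} to tilings. Consider a set of tiles with coloured sides, a width $w$ in unary, and prescribed boundary colours. It is \textsc{PSpace}-complete to decide whether a rectangle of width $w$ and some height $h\ge2$ can be tiled. For $h=w$ the problem is \textsc{NP}-complete~\cite{vEB}.

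The transducer reads a bit, followed by $h\ge2$ rows of tiles with the last row marked. It checks the horizontal and boundary constraints. On bit $0$ it writes the top colours of rows $1,\dots,h-1$. On bit $1$ it writes primed copies of the bottom colours of rows $2,\dots,h$. Both outputs have length $N=w(h-1)$.

Let the penalty be $2$ between a colour and its primed copy, and $1$ between other distinct output letters. Let $\dI$ be $2N-1$ on inputs that differ exactly in the first bit, and $\infty$ otherwise. A deterministic automaton of polynomial size computes $\dI$. The outputs of two such inputs are at distance $2N$ if the rows form a tiling, and at most $2N-1$ if they do not. So the transducer is $1$-robust iff there is no tiling.

If the transducer also checks that $h=w$, a tiling makes $\Lip(\T)>1+\frac1{2N}$. Taking $K=1$ and $\eta=\frac1{2N}$ gives the second claim.
\qed
\end{proof}

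The transducer in this reduction is deterministic and synchronized. So, unless $\textsc{P}=\textsc{PSpace}$, the polynomial bound of~\cite{HOS} has to be measured in the size of the automaton that reads input and output in lockstep. That automaton can be exponentially larger than $\T$.

\medskip\noindent\textbf{The Levenshtein Distance.}
Unlike the Manhattan distance, the Levenshtein distance is subadditive under concatenation. Approximation therefore follows quickly from the results of~\cite{AMS}.

\begin{proposition}\label{prop:lev}
Let $\T$ be a transducer over finite words, $\dI$ rational and $\dO$ the Levenshtein distance. Then robustness is decidable, and a finite $\Lip(\T)$ can be computed to any precision.
\end{proposition}

\noindent\textbf{Automatic Similarity Functions.}
Some restriction on the output distance is necessary.

\begin{proposition}\label{prop:automatic}
If $\dO$ is given by a functional \textsc{Sum}-automaton, no algorithm distinguishes deterministic transducers with $\Lip(\T)=0$ from those with $\Lip(\T)=\infty$.
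\end{proposition}

\section{Related Work}\label{sec:related}

The closest work is~\cite{HOS}, from which we take the problem. Besides the results recalled in Section~\ref{sec:intro}, it gives a \textsc{co-NP} bound for robustness of functional transducers over finite words under generalized Manhattan distances. It also computes a valid constant for a robust transducer, though not the optimal one. Samanta, Deshmukh and Chaudhuri~\cite{SDC} decide robustness under bounded perturbations for Manhattan and Levenshtein distances. Weighted transducers serve as models of input noise in~\cite{FMRST}.

Aiswarya, Manuel and Sunny~\cite{AMS} compute the largest distance between the two words of a pair in a rational relation, for Hamming, Levenshtein and other edit distances. By the triangle inequality, this yields the Lipschitz constant of a \emph{total} functional transducer under unit-cost Hamming or Levenshtein distances. Mathew and Sunny~\cite{MS} treat distances between finite-valued transducers. Dartois, H\'eam, Jecker and Vescovo~\cite{DHJV} show that boundedness of the Hamming distance on a rational relation is \textsc{NL}-complete, and that the threshold problem is \textsc{co-NP}-complete. Their problems correspond to the case of ours in which $\dI$ takes only the values $1$ and $\infty$, so Theorem~\ref{thm:robust} extends their \textsc{NL} bound. Flaws of type (F3) are a form of the conditions on cycles in~\cite{HOS,AMS,DHJV}. In the positive instances of~\cite{AMS,DHJV} the lag is bounded, whereas a robust transducer may have unbounded lag.

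Several of our tools are borrowed. The pair automaton is a variant of the square of a transducer~\cite{BCPS,HOS}. Step~3 in the proof of Proposition~\ref{prop:depth} is the shifting argument that Baker~\cite{Baker} devised for planar graphs. Simulating the phases of a run from guessed intermediate states is familiar from context-bounded analysis~\cite{LR}. Our bound on runs of counter machines follows Gurari and Ibarra~\cite{GI}. An undecidable threshold problem for an approximable value also arises for the total variation distance of hidden Markov models~\cite{Kiefer}.

\section{Conclusion}\label{sec:conclusion}

Under generalized Manhattan output distances, finiteness of the Lipschitz constant of any transducer is decidable in \textsc{NL}, and its value can be approximated in polynomial space. The undecidability of $K$-robustness comes only from instances in which $K$ is exactly that value.

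Two questions remain. The approximation problem is \textsc{co-NP}-hard and in \textsc{PSpace}, and we do not know its exact complexity. We also do not know whether Theorem~\ref{thm:main} extends to discounted or limit-average Manhattan distances.

\begin{thebibliography}{99}
\bibitem{AMS} C.~Aiswarya, A.~Manuel, S.~Sunny. Edit distance of finite state transducers. ICALP 2024, LIPIcs 297, 125:1--125:20. arXiv:2404.16518.
\bibitem{Baker} B.~S.~Baker. Approximation algorithms for NP-complete problems on planar graphs. J.~ACM 41(1), 153--180, 1994.
\bibitem{BCPS} M.-P.~B\'eal, O.~Carton, C.~Prieur, J.~Sakarovitch. Squaring transducers: an efficient procedure for deciding functionality and sequentiality. Theor.\ Comput.\ Sci.\ 292(1), 45--63, 2003.
\bibitem{DHJV} L.~Dartois, P.-C.~H\'eam, I.~Jecker, S.~Vescovo. Hamming distance between finite transducers. arXiv:2604.25398, 2026.
\bibitem{vEB} P.~van Emde Boas. The convenience of tilings. In Complexity, Logic, and Recursion Theory, 331--363. Marcel Dekker, 1997.
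\bibitem{FMRST} E.~Filiot, N.~Mazzocchi, J.-F.~Raskin, S.~Sankaranarayanan, A.~Trivedi. Weighted transducers for robustness verification. CONCUR 2020.
\bibitem{GI} E.~M.~Gurari, O.~H.~Ibarra. The complexity of decision problems for finite-turn multicounter machines. J.~Comput.\ Syst.\ Sci.\ 22(2), 220--229, 1981.
\bibitem{HOS} T.~A.~Henzinger, J.~Otop, R.~Samanta. Lipschitz robustness of finite-state transducers. FSTTCS 2014, LIPIcs 29, 431--443. arXiv:1404.6452.
\bibitem{Imm} N.~Immerman. Nondeterministic space is closed under complementation. SIAM J.~Comput.\ 17(5), 935--938, 1988.
\bibitem{Kiefer} S.~Kiefer. On computing the total variation distance of hidden Markov models. ICALP 2018. arXiv:1804.06170.
\bibitem{LR} A.~Lal, T.~Reps. Reducing concurrent analysis under a context bound to sequential analysis. Formal Methods Syst.\ Des.\ 35(1), 73--97, 2009.
\bibitem{MS} P.~Mathew, S.~Sunny. Edit distance of finite-valued transducers. arXiv:2605.06269, 2026.
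\bibitem{Pap} C.~H.~Papadimitriou. On the complexity of integer programming. J.~ACM 28(4), 765--768, 1981.
\bibitem{SDC} R.~Samanta, J.~V.~Deshmukh, S.~Chaudhuri. Robustness analysis of string transducers. ATVA 2013.
\bibitem{Sze} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. Acta Inform.\ 26(3), 279--284, 1988.
\bibitem{VP} L.~G.~Valiant, M.~S.~Paterson. Deterministic one-counter automata. J.~Comput.\ Syst.\ Sci.\ 10(3), 340--350, 1975.
\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[of Lemma~\ref{lem:short}]
Take a shortest such path, and put $H=\max(0,D)$. Suppose that the running sum exceeds $H+n^2$ at some time $\tau$. For each level $h\in[H,H+n^2]$, record the vertices at the last time before $\tau$ and the first time after $\tau$ at which the sum is $h$. Two levels $h<h'$ record the same pair. They delimit two disjoint cycles of weights $h'-h$ and $h-h'$. Deleting both gives a shorter path, a contradiction.

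Symmetrically, the sum is never below $\min(0,D)-n^2$. So it takes at most $|D|+2n^2+1$ values. No pair of a vertex and a value repeats on a shortest path, and the bound follows.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:pair}]
Let $\A$ compute $\dI$, and form the product $\T\times\A\times\T$. When $\A$ reads $(a,b)$ with weight $w$, the first copy of $\T$ reads $a$ and the second reads $b$. A copy stays in place if its letter is $\epsilon$. Let $u$ and $v$ be their outputs. Replace this product transition by a path that pays $w$ times, writes $u$ on tape~1 and writes $v$ on tape~2. If there is nothing to pay or write, use a silent edge. The initial states are the triples of initial states.

Over finite words, add a silent edge from each triple of accepting states to a new, unique final state. At that state add a cycle of two edges, which write $\#$ on tape~1 and on tape~2.

Over infinite words, declare a triple final if it lies on a cycle of cost $0$ that writes on both tapes and on which each of the three automata visits an accepting state.

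In both cases the following hold.
\begin{enumerate}
\item For every accepting path $\rho$ there are $(s,s'),(t,t')\in\sem{\T}$ with $\dI(s,t)\le c(\rho)$ and $g(\rho)\le\dO(s',t')$.
\item If $(s,s'),(t,t')\in\sem{\T}$ and $\dI(s,t)<\infty$, there are accepting paths of cost $\dI(s,t)$ whose gains have supremum $\dO(s',t')$.
\end{enumerate}
Over finite words, (1) is immediate. For (2), take an optimal run of $\A$ and pad sufficiently.

Over infinite words, (1) follows by repeating the cycle at the final state forever. For (2), combine the two runs of $\T$ with an optimal run of $\A$, which exists because the weights are in $\Nat$. The edges used infinitely often form a strongly connected graph without paying edges. This graph writes on both tapes and contains an accepting state of each automaton. So every sufficiently long prefix that ends in a triple is accepting and has cost $\dI(s,t)$. The gains of these prefixes are arbitrarily long partial sums of $\dO(s',t')$.

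Properties (1) and (2) give the required equivalence. Finally, eliminate the silent edges and trim the automaton. This preserves the label sequences of the accepting paths, and hence their costs, lags and gains. Every step needs only logarithmic space and reachability queries.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:search}]
Guess the depth $m<k$ and states $p_0,\dots,p_{m+1}$, with $p_0$ initial and $p_{m+1}$ final. For $1\le j\le m$, also guess the tape $\theta_j$ on which $\rho_{j-1}$ writes $I_j$. Let $\bar\theta_j$ be the other tape. We define a machine $\M$ with $m+1$ integer counters, which start at $0$ and are tested only at the end.

\smallskip
\emph{The machine.} For $0\le j\le m$, \emph{head} $j$ traces a path $\rho_j$ of $\G$ from $p_j$. For $1\le j\le m$, \emph{link} $j$ owns tape $\theta_j$ of head $j-1$ and tape $\bar\theta_j$ of head $j$. A link is \emph{waiting}, \emph{open} or \emph{closed}, and initially it is waiting. There are two kinds of moves.
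\begin{itemize}
\item In a \emph{solo move}, one head takes one edge.
\item In a \emph{joint move} of a link that is not closed, its two heads each take an edge that writes on the tape the link owns. The move scores the penalty of the two letters, which must be finite. The link then becomes open or closed, nondeterministically.
\end{itemize}
While a link is open, only its own joint moves may write on the tapes it owns. So the joint moves of link $j$ pair a block of consecutive letters of $\rho_{j-1}$ with an equally long block of consecutive letters of $\rho_j$.

Counter $j$ checks that the two blocks start at the same position of $\rho_0\cdots\rho_m$. It is incremented for each letter written on $\theta_j$ by a head with index less than $j-1$, or by head $j-1$ before the first joint move of link $j$. It is decremented for each letter written on $\bar\theta_j$ by a head with index less than $j$, or by head $j$ before that move.

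Write $K=K_1/K_2$ with positive integers $K_1,K_2$. Counter $0$ is increased by $K_2$ times each penalty scored, and decreased by $K_1$ for each paying edge. An additional move, always available, decreases it by $1$. A run is \emph{successful} if it ends with each head $j$ at $p_{j+1}$, all links closed, counter $0$ equal to $1$, and all other counters equal to $0$.

\smallskip
\emph{Correctness.} A successful run describes an accepting path $\rho$ and a scheme on it with score greater than $Kc(\rho)$.

Conversely, take such a scheme. Its penalties are finite because $\T$ is robust. We order its edges into a run by induction on $j$, starting with the edges of $\rho_0$. Suppose that the edges of $\rho_0,\dots,\rho_{j-1}$ have been ordered. Merge each edge of $\rho_j$ with position in $I_j$ into the move of its partner. That move was a solo move, because the intervals are disjoint. Partners occur in the same order in $\rho_{j-1}$ and $\rho_j$, so the other edges of $\rho_j$ can be inserted, in order, as solo moves. Closing each link at its last joint move, and lowering counter $0$ to $1$ at the end, gives a successful run.

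\smallskip
\emph{Complexity.} The machine has $N\le(3n)^k$ control states and $d\le k$ counters. A move changes each counter by at most $W=\max(K_1,nK_2)$. Split a successful run at the first visit to each control state, and erase simple cycles from each segment until it is a simple path. The remaining skeleton has at most $N^2$ moves and visits the same control states. So the erased cycles can be reinserted with arbitrary multiplicities.

These cycles have $q\le(2NW+1)^d$ different effects on the counters. The multiplicities that make the run successful are the solutions in $\Nat^q$ of $d$ linear equations, with coefficients and constants of absolute value at most $N^2W+1$. By Lemma~\ref{lem:known}(1), there is a successful run of length $(dNW)^{O(d)}$. It can be guessed move by move, with the counters stored in polynomially many bits. Savitch's theorem completes the proof.
\qed
\end{proof}

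\begin{proof}[of Proposition~\ref{prop:lev}]
Build $\G$ as in Lemma~\ref{lem:pair}, but without the padding cycle. Let $\ell(\rho)$ be the Levenshtein distance of $x(\rho)$ and $y(\rho)$. Let $b(j)$ be the supremum of $\ell$ over the accepting paths of cost $j$, or $0$ if there are none. These paths define a rational relation, so $b(j)$ is computable by Lemma~\ref{lem:known}(2).

If $b(0)>0$, then $\T$ is not robust. Otherwise $\Lip(\T)=\sup_{j\ge1}b(j)/j$. For $L\ge1$, put $\lambda_L=\max_{1\le j\le2L+2n}b(j)/j$. We claim that
\[
\lambda_L\le\Lip(\T)\le\lambda_L+\frac{2n(\lambda_L+1)}{L}.
\]
Only the second inequality needs proof. Split an accepting path $\rho$ of cost $c>2L+2n$ into at most $c/L$ factors, each with cost in $[L,2L]$. Each factor $\pi$ extends to an accepting path by fewer than $2n$ edges. Each added edge changes $\ell$ and the cost by at most $1$. So $\ell(\pi)\le\lambda_L(c(\pi)+2n)+2n$. By subadditivity, $\ell(\rho)\le\lambda_Lc+2n(\lambda_L+1)c/L$, which proves the claim.

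Thus, when $b(0)=0$, the transducer is robust iff $\lambda_1<\infty$. In that case the two computable bounds converge to $\Lip(\T)$.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:automatic}]
Take an instance $(v_i,w_i)_i$ of Post's correspondence problem with nonempty words. The transducer reads a bit and a nonempty sequence of indices. On bit $0$ it writes the corresponding words $v_i$. On bit $1$ it writes primed copies of the words $w_i$.

Let $\dI$ be $0$ on inputs with the same sequence of indices, and $\infty$ otherwise. Let $\dO$ be $1$ if one argument is the primed copy of the other and is nonempty, and $0$ otherwise. A finite automaton that reads the two words in lockstep can test this condition, so an unambiguous \textsc{Sum}-automaton computes $\dO$. Then $\Lip(\T)=\infty$ if the instance has a solution, and $\Lip(\T)=0$ if it has none.
\qed
\end{proof}

\end{document}
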